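\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sq}{sq}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\K}{\mathbb{K}}
\newcommand{\res}{\mathord{\upharpoonright}}

\subjclass[2020]{46E15, 46B42, 46B03, 46B26}
\keywords{Complemented subspace, $C(K)$-space, Banach lattice, Eberlein compactum, permutation module}

\begin{document}

\title[Which direct sums can be Banach lattices]{Which direct sums of Banach spaces can be Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

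\begin{abstract}
Acuaviva found two Banach spaces, neither isomorphic to a Banach lattice, whose direct sum is a $C(K)$-space. We determine all patterns of this kind. For every submonoid $S$ of a free commutative monoid we construct Banach spaces $X_i$ such that $\bigoplus_i X_i^{n_i}$ is isomorphic to a $C(K)$-space when $(n_i)\in S$, and to no Banach lattice otherwise. For at most $\omega_1$ summands the compact spaces are, in ZFC, Eberlein compacta of weight at most $\omega_1$, and this bound is optimal. In particular, a $C(K)$-space can be the square of a space which is not isomorphic to a Banach lattice. With Banach lattices in place of $C(K)$-spaces, every pattern on countably many summands is realized by separable spaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

Plebanek and Salguero-Alarc\'on \cite{PS} constructed a complemented subspace of a $C(K)$-space which is not isomorphic to a $C(K)$-space. De Hevia, Mart\'inez-Cervantes, Salguero-Alarc\'on and Tradacete \cite{HMST} proved that it admits no Banach lattice structure. Answering a question from \cite{HT}, Acuaviva \cite{A1} then obtained a decomposition $C(L)\simeq X\oplus\tilde X$ in which neither summand is isomorphic to a Banach lattice. His compact space has weight $\mathfrak c$ and is not an Eberlein compactum. More recently, he found complemented subspaces of $L_1[0,1]$ which are not isomorphic to Banach lattices \cite{A2}.

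We consider the general problem behind \cite{A1}. For a non-empty set $I$, let $\omega^{(I)}$ be the additive monoid of finitely supported families $n=(n_i)_{i\in I}$ of non-negative integers. Given Banach spaces $(X_i)_{i\in I}$, put
\[
X(n)=\bigoplus_{i\in I}X_i^{n_i}.
\]
The set of those $n$ for which $X(n)$ is isomorphic to a Banach lattice is a submonoid: it contains $0$ and is closed under addition. The theorem of \cite{A1} says that it may contain $(1,1)$ while omitting $(1,0)$ and $(0,1)$. We show that it is subject to no further restriction. All results hold in ZFC, for real and for complex scalars.

\begin{theorem}\label{th:CK}
Let $S$ be a submonoid of $\omega^{(I)}$, and let $\kappa\geq|I|$ be the successor of an infinite regular cardinal (for instance, $\kappa=\omega_1$ if $|I|\le\omega_1$). There are Banach spaces $(X_i)_{i\in I}$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
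\item if $n\in S$, then $X(n)\simeq C(L_n)$ for an Eberlein compactum $L_n$ of weight at most $\kappa$;
\item if $n\notin S$, then $X(n)$ is not isomorphic to a Banach lattice;
\item the spaces $X(n)$, $n\in\omega^{(I)}$, are pairwise non-isomorphic.
\end{enumerate}
\end{theorem}

The choices $S=\omega\setminus\{1\}$ and $S=\omega\cdot(1,\dots,1)$ give the following.

\begin{corollary}\label{cor}
Each of these statements holds for some Eberlein compactum $L$ of weight $\omega_1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C(L)\simeq X\oplus X$, where $X$ is not isomorphic to a Banach lattice, although every $X^n$ with $n\ge2$ is isomorphic to a $C(K)$-space.
\item For a prescribed $m\geq2$, $C(L)\simeq X_1\oplus\dots\oplus X_m$, and no non-empty proper partial sum is isomorphic to a Banach lattice.
\end{enumerate}
\end{corollary}

The weight cannot be lowered, because $C(L)$ is primary for every infinite metrizable compact space $L$ \cite{LP,AB,Bi}. For Banach lattices, separability is no obstacle.

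\begin{theorem}\label{th:sep}
Let $I$ be countable and let $S$ be a submonoid of $\omega^{(I)}$. There are separable Banach spaces $(X_i)_{i\in I}$ such that $X(n)$ is isomorphic to a Banach lattice if and only if $n\in S$. Moreover, the spaces $X(n)$ are pairwise non-isomorphic.
\end{theorem}

The monoid need not be finitely generated. For example, there are separable spaces $X$ and $Y$ such that $X^a\oplus Y^b$ is isomorphic to a Banach lattice exactly when $a\le\sqrt2\,b$. Our spaces contain $C[0,1]$, and we do not know whether every $S$ can be realized by reflexive spaces.

\section{Organization and sketch of the proofs}

Section \ref{sec:prelim} fixes notation and states the known results that we use. The space of \cite{PS} consists of the functions which are odd with respect to an involution. We use, more generally, functions with values in a representation $V$ of $G=\{\pm1\}^r$ which are equivariant for an action of $G$. If $G$ permutes a basis of $V$, these functions form a lattice. Our aim is to build spaces for which the converse holds.

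Section \ref{sec:tech} contains the two ingredients common to both theorems. The first encodes membership of $S$ by the existence of a permuted basis. It uses triangle decompositions of graphs, with gadgets modelled on those of Holyer \cite{Ho}; see \cite{DO} for a related universality theorem. The second produces a permuted basis whenever a lattice modulus acts almost pointwise on a product of spheres. The use of the modulus as an obstruction comes from \cite{HMST}.

The spaces are defined in Section \ref{sec:constr}. In Section \ref{sec:proofs} we show that every lattice modulus on them acts pointwise, or almost so, on some copy of the product of spheres. In contrast to \cite{PS,A1}, we do not enumerate the possible lattice structures. For Theorem \ref{th:CK} we use a colouring of Todor\v cevi\'c \cite{To}, in the spirit of the space with few operators of Shelah and Stepr\=ans \cite{SS}. For Theorem \ref{th:sep} we use a tree of $\ell_p^N$-sums with varying exponents and rapidly growing dimensions; separating such blocks by their exponents goes back to Figiel \cite{Fi}.

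\section{Preliminaries}\label{sec:prelim}

We write $\omega=\{0,1,2,\dots\}$ and $|n|=\sum_in_i$ for $n\in\omega^{(I)}$. The unit vectors of $\omega^{(I)}$ are denoted by $e_i$, and the scalar field by $\K$.

\subsection{Square functions.}
For finitely many vectors $y_k$ in a Banach lattice, put $\sq(y_k)=(\sum_k|y_k|^2)^{1/2}$. Krivine's theorem \cite[Theorem 1.f.14]{LT} states that
\[
\norm{\sq(Ty_k)}\le K_G\norm T\,\norm{\sq(y_k)}
\]
for every bounded operator $T$ between real Banach lattices. Taking real and imaginary parts gives the complex case, with another absolute constant.

Let $X$ be a complemented subspace of a Banach lattice $E$. Suppose that $X$, under an equivalent norm, is a Banach lattice with modulus $|\cdot|_*$, which may be unrelated to the order of $E$. For $y,z\in X$ we write $z\preceq y$ if $|z|_*\le|y|_*$. Note that
\begin{equation}\label{eq:diff}
|x+y|_*-|x|_*\preceq y\qquad(x,y\in X).
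\end{equation}
Krivine's theorem, applied to the inclusion $X\to E$ and to a projection $E\to X$, gives a constant $C$ such that
\begin{equation}\label{eq:sq}
\norm{\sq(z_k)}\le C\norm{\sq(y_k)}\qquad\text{whenever }z_k\preceq y_k\text{ for all }k.
\end{equation}
Here both square functions and both norms are computed in $E$.

\subsection{Modules and equivariant functions.}\label{sub:modules}
Let $G=\{\pm1\}^r$. A \emph{module} is a finite-dimensional representation of $G$ over $\K$. It is a direct sum of characters $\chi_A(g)=\prod_{u\in A}g_u$, $A\subseteq\{1,\dots,r\}$, and is determined by their multiplicities. We therefore realize modules on $\K^d$, with $G$ acting by diagonal matrices of signs. A \emph{permutation module} is a module with a basis permuted by $G$. Equivalently, it is a direct sum of modules $\K^{G/H}$, where $H$ is a subgroup. The module $\K^{G/H}$ is the sum of the characters which are trivial on $H$, each taken once.

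The group $G$ acts freely on the product of spheres $P=(\mathbb S^D)^r$ by coordinatewise multiplication. A function $f\colon P\to V$ is \emph{equivariant} if $f(gt)=gf(t)$ for all $g$ and $t$. The continuous equivariant functions form a Banach space $C_G(P,V)$. Let $\mathcal U(P)$ be the countable family of the sets $GB$, where $B$ is a closed ball in $P$ with positive rational radius and with centre in a fixed countable dense set. If $f\in C_G(P,V)$, $f(t)=0$ and $\eta>0$, then $\norm{f(\cdot)}\le\eta$ on some member of $\mathcal U(P)$ containing $t$.

\subsection{Colourings and Eberlein compacta.}\label{sub:sets}
We use the standard facts on clubs and stationary sets \cite{Je}. Let $\kappa$ be the successor of an infinite regular cardinal. Todor\v cevi\'c \cite{To} proved that there is $c\colon[\kappa]^2\to\omega$ which takes every value on $[A]^2$ whenever $A\subseteq\kappa$ has size $\kappa$. By the Erd\H os--Dushnik--Miller theorem, a graph on $\kappa$ vertices has an independent set of size $\kappa$ or an infinite clique. Hence:
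\begin{enumerate}[label=(T)]
\item\label{T} for every $A\subseteq\kappa$ of size $\kappa$ and every $k\in\omega$, there is an infinite $F\subseteq A$ such that $c\equiv k$ on $[F]^2$.
\end{enumerate}

An \emph{Eberlein compactum} is a space homeomorphic to a weakly compact subset of a Banach space. A compact space $L$ is Eberlein if and only if $C(L)$ is weakly compactly generated (WCG) \cite{AL}. Complemented subspaces and $c_0$-sums of WCG spaces are WCG.

\section{Technical results}\label{sec:tech}

\subsection{Submonoids and permutation modules.}
A \emph{form} on $\omega^k$ will mean an additive map $\omega^k\to\omega$.

\begin{lemma}\label{lem:triangles}
Let $T$ be a submonoid of $\omega^k$ with finite complement. There are a finite graph and forms $w_e$, indexed by its edges, such that $\frac13\sum_ew_e$ is a form and the following holds: $n\in T$ if and only if there are $x_\Delta\in\omega$, indexed by the triangles of the graph, with
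\begin{equation}\label{eq:triangles}
\sum_{\Delta\supseteq e}x_\Delta=w_e(n)\qquad\text{for every edge }e.
\end{equation}
\end{lemma}

\begin{proof}
If $T$ contains every $n$ with $|n|\ge b\geq1$, then it is generated by its elements with $|n|<2b$. Let $s_1,\dots,s_m$ be non-zero generators, let $R$ be their largest coordinate, and put $r_i=\sum_hs_h(i)\ge1$. Write $N=|n|$. Consider the following inequalities in unknowns $z_{h,l}\in\{0,\dots,N\}$, where $1\le h\le m$ and $1\le l\le R$:
\begin{gather*}
z_{h,l}+(N-z_{h,l'})\le N\qquad(l\ne l'),\\
\sum_h\sum_{l\le s_h(i)}z_{h,l}\le n_i,\qquad
\sum_h\sum_{l\le s_h(i)}(N-z_{h,l})\le r_iN-n_i\qquad(1\le i\le k).
\end{gather*}
They say that $z_{h,l}=z_h$ does not depend on $l$ and that $n=\sum_hz_hs_h$. Thus they have a solution exactly when $n\in T$. In each inequality $\iota$, the right-hand side is a form $b_\iota(n)$, and the left-hand side is a sum of terms $z$ or $N-z$ involving distinct unknowns.

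For each unknown take a copy of the triangulated torus with vertex set $(\mathbb Z/M\mathbb Z)^2$, where $M$ is large. Its black faces are $\{u,u+(1,0),u+(1,1)\}$ and its white faces are $\{u,u+(0,1),u+(1,1)\}$. These are its only triangles, and each edge lies in one face of each colour. For each inequality $\iota$ involving the unknown $z$, mark one face of the torus of $z$: a white face if the term is $z$, and a black face if it is $N-z$. Choose the marked faces to be disjoint and not joined by any edge. Finally, identify all faces marked for $\iota$ to a single triangle $\Delta_\iota$.

In the resulting graph, every edge between two marked vertices belongs to some $\Delta_\iota$. So each torus is an induced subgraph, and a triangle with three marked vertices is some $\Delta_\iota$. A triangle with an unmarked vertex lies in the torus of that vertex, so it is an unmarked face. Put $w_e=b_\iota$ on the three edges of $\Delta_\iota$, and $w_e(n)=|n|$ on the unmarked edges. The number of unmarked edges of each torus is divisible by $3$, so $\frac13\sum_e w_e$ is a form.

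Any two unmarked faces of a torus are connected by a chain of unmarked faces in which consecutive faces share an edge. Indeed, a chain crossing a marked face can be rerouted through the other five faces at one of its vertices. Therefore the equations \eqref{eq:triangles} for the unmarked edges of a torus say precisely that, for some $z\in\{0,\dots,N\}$, we have $x_\Delta=z$ on its unmarked black faces and $x_\Delta=N-z$ on its unmarked white faces. The equation for an edge of $\Delta_\iota$ then says that $x_{\Delta_\iota}$ plus the left-hand side of $\iota$ equals $b_\iota(n)$. Hence \eqref{eq:triangles} is solvable if and only if the inequalities are.
\end{proof}

For modules $(V_i)_{i\in I}$ we write $V(n)=\bigoplus_iV_i^{n_i}$.

\begin{proposition}\label{prop:modules}
Let $S$ be a submonoid of $\omega^{(I)}$ and let $j\in\omega^{(I)}\setminus S$. There are a group $G=\{\pm1\}^r$ and modules $(V_i)_{i\in I}$ such that $V(j)$ is not a permutation module, while for every $n\in S$ the module $V(n)$ is a direct sum of modules $\K^{G/H}$ with $|G/H|=4$.
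\end{proposition}

\begin{proof}
Let $F$ be the support of $j$. Define an additive map $\pi\colon\omega^{(I)}\to\omega^F$ by $\pi(e_i)=e_i$ for $i\in F$ and $\pi(e_i)=2j$ otherwise. Then $\pi(n)=j$ only for $n=j$. So
\[
T=\pi(S)\cup\{n\in\omega^F:|n|>|j|\}
\]
is a submonoid with finite complement which omits $j$. Apply Lemma \ref{lem:triangles}, and number the vertices of the graph $1,\dots,r$. Let $w=\frac13\sum_ew_e$. For $n\in\omega^F$, let $W(n)$ be the sum of $w(n)$ trivial characters and of $w_e(n)$ copies of $\chi_e$ for each edge $e$. Its dimension is $4w(n)$.

The trivial character and the characters of the three edges of a triangle form a group, so their sum is a module $\K^{G/H}$ with $|G/H|=4$. A solution of \eqref{eq:triangles} satisfies $\sum_\Delta x_\Delta=w(n)$. It therefore decomposes $W(n)$ into modules of this kind.

Conversely, suppose that $W(n)$ is a sum of modules $\K^{G/H}$. There are $w(n)$ summands, since each contains the trivial character once. The non-trivial characters of a summand correspond to edges, and the symmetric difference of any two of these edges is again one of them. Thus any two of them meet and span a triangle within the family. No other edge meets all three sides of a triangle, so each summand has dimension at most $4$. As $\dim W(n)=4w(n)$, every summand has dimension $4$ and comes from a triangle. This solves \eqref{eq:triangles}, and so $n\in T$.

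It remains to put $V_i=W(\pi(e_i))$, so that $V(n)\cong W(\pi(n))$.
\end{proof}

\subsection{Moduli which act almost pointwise.}
In this subsection $V$ is a module of dimension $d\geq1$ with its Euclidean norm, and $M\ge1$ is fixed. Let $\mathcal Z$ be the family of all bases $Z\subseteq V$ of unit vectors such that
\[
\Big\lVert\sum_{v\in Z}a_vv\Big\rVert\ge M^{-2}\max_{v\in Z}|a_v|
\]
for all scalars $a_v$. It is compact in the Hausdorff metric $d_H$. Define $|\sum a_vv|_Z=\sum|a_v|v$. The map $(Z,u)\mapsto|u|_Z$ is continuous. Moreover $|\cdot|_Z$ determines $Z$, as the set of unit vectors on the extreme rays of its range.

\begin{lemma}\label{lem:almost}
For every $\eta>0$ there is $\varepsilon>0$ with the following property. Let $Y$ be a Banach lattice and let $q\colon Y\to V$ be an operator with a linear right inverse, both of norm at most $M$. Suppose that
\[
\norm{q(|x+y|-|x|)}\le\varepsilon\norm y\qquad(x\in Y,\ y\in\ker q).
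\]
Then there is $Z\in\mathcal Z$ such that $\norm{q|x|-|qx|_Z}\le\eta\norm x$ for all $x\in Y$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples $q_k\colon Y_k\to V$ for $\varepsilon=1/k$, with right inverses $\sigma_k$. Let $Y$ be the ultraproduct of the lattices $Y_k$ along a free ultrafilter, and let $q(x_k)=\lim q_kx_k$ along that ultrafilter. An element $y=(y_k)$ of $\ker q$ is also represented by $(y_k-\sigma_kq_ky_k)$. Hence $q|x+y|=q|x|$ for all $x\in Y$ and $y\in\ker q$.

In particular, $u=|y|$ belongs to $\ker q$ whenever $y$ does. If $z$ is real and $|z|\le u$, then
\[
qz=q|z+u|=q|z-u|=-qz,
\]
so $qz=0$. For complex $z$, apply this to the real and imaginary parts. Thus $\ker q$ is a closed ideal. The quotient $V$ is then a $d$-dimensional Banach lattice, under a norm lying between $M^{-1}\norm\cdot$ and $M\norm\cdot$. Its positive atoms of Euclidean norm one form a basis $Z\in\mathcal Z$, and $q|x|=|qx|_Z$ for all $x\in Y$.

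However, there are unit vectors $x_k\in Y_k$ with $\norm{q_k|x_k|-|q_kx_k|_Z}>\eta$. The element $x=(x_k)$ gives a contradiction.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $P=(\mathbb S^D)^r$ with $D\ge2d$. Suppose that for every $\varepsilon>0$ there are a Banach lattice $Y$ and an operator $R\colon Y\to C_G(P,V)$ with a linear right inverse, both of norm at most $M$, such that
\begin{equation}\label{eq:local}
\norm{R(|x+y|-|x|)(t)}\le\varepsilon\norm y
\end{equation}
whenever $x,y\in Y$, $t\in P$ and $(Ry)(t)=0$. Then $V$ is a permutation module.
\end{proposition}

\begin{proof}
Put $\theta=1/(10dM^2)$. Distinct points of any $Z\in\mathcal Z$ are at least $10\theta$ apart. By compactness there is $\eta>0$ such that, for $Z,Z'\in\mathcal Z$,
\[
\sup_{\norm v\le1}\norm{|v|_Z-|v|_{Z'}}\le3M\eta\quad\Longrightarrow\quad d_H(Z,Z')<\theta.
\]
Take $\varepsilon$ from Lemma \ref{lem:almost}, and take $Y$ and $R$ for this $\varepsilon$.

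\emph{Step 1: a basis at each point.} Put $q_tx=(Rx)(t)$. Choose a continuous $\varphi\colon P\to[0,1]$ with $\varphi(t)=1$ whose translates under $G$ have disjoint supports. Then $v\mapsto\sum_g\varphi(g^{-1}\,\cdot)gv$ is a right inverse of norm one for evaluation at $t$. So $q_t$ has a right inverse $\sigma_t$ of norm at most $M$, and Lemma \ref{lem:almost} gives a basis $Z_t\in\mathcal Z$. Since $q_{gt}=gq_t$ and the action is free, we may arrange that $Z_{gt}=gZ_t$.

Fix $t$. For $\norm v\le1$, $x=\sigma_tv$ and $s\in P$ we have
\[
\norm{|v|_{Z_t}-|v|_{Z_s}}\le2M\eta+\norm{q_t|x|-q_s|x|}+\norm{|q_sx|_{Z_s}-|q_tx|_{Z_s}}.
\]
The last two terms tend to $0$ as $s\to t$, uniformly in $v$, because $x$ and $Z_s$ range over compact sets. So $t$ has a connected open neighbourhood $O_t$ such that $d_H(Z_t,Z_s)<\theta$ for $s\in O_t$. We may assume that $O_{gt}=gO_t$.

\emph{Step 2: a continuous choice of bases.} Let $\Sigma=\{(t,v):t\in P,\ v\in Z_t\}$. We use as charts the maps $O_t\times Z_t\to\Sigma$ which send $(s,v)$ to $(s,v')$, where $v'$ is the point of $Z_s$ nearest to $v$. Over $O_t\cap O_u$, the transition map sends $v\in Z_t$ to the only point of $Z_u$ within $2\theta$ of $v$. This does not depend on $s$. Hence the charts make $\Sigma$ a $d$-sheeted covering space of $P$, on which $G$ acts by the homeomorphisms $(t,v)\mapsto(gt,gv)$.

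Since $D\geq2$, the space $P$ is simply connected and the covering is trivial. The group $G$ permutes the set $\Lambda$ of its sheets. Writing $(t,v_\lambda(t))$ for the point of the sheet $\lambda$ above $t$, we have
\[
v_{g\lambda}(gt)=gv_\lambda(t),\qquad\norm{v_\lambda(s)-v_\lambda(t)}<\theta\quad(s\in O_t).
\]
A partition of unity subordinate to the sets $O_t$ gives continuous maps $u_\lambda\colon P\to V$ which are uniformly within $\theta$ of $v_\lambda$. The maps
\[
w_\lambda(t)=\frac1{|G|}\sum_{g\in G}g^{-1}u_{g\lambda}(gt)
\]
are also within $\theta$ of $v_\lambda$, and they satisfy $w_{g\lambda}(gt)=gw_\lambda(t)$. As $d\theta<M^{-2}$, the vectors $(w_\lambda(t))_{\lambda\in\Lambda}$ form a basis of $V$ for each $t$. They define an isomorphism between the vector bundles $P\times_G\K^\Lambda$ and $P\times_GV$ over $P/G=(\mathbb{RP}^D)^r$.

\emph{Step 3: the bundle determines the module.} We use the standard properties of Stiefel--Whitney classes \cite{MS}. The cohomology ring of $P/G$ modulo $2$ is $\mathbb F_2[x_1,\dots,x_r]/(x_1^{D+1},\dots,x_r^{D+1})$. The real line bundle associated with $\chi_A$ has first class $\sum_{u\in A}x_u$. If a $d$-dimensional module, regarded as a real module, contains $\chi_A$ with multiplicity $m_A$, then the total class of its bundle is
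\[
\prod_{A\neq\emptyset}\Big(1+\sum_{u\in A}x_u\Big)^{m_A}.
\]
This polynomial has degree at most $2d\le D$, so it is determined by its cohomology class. Unique factorization in $\mathbb F_2[x_1,\dots,x_r]$ recovers $m_A$ for $A\ne\emptyset$, and the dimension recovers $m_\emptyset$. In the complex case the complex multiplicities are $m_A/2$. Hence $V\cong\K^\Lambda$.
\end{proof}

\section{The constructions}\label{sec:constr}

\subsection{Notation and setup.}\label{sub:setup}
It suffices to prove both theorems for proper submonoids, and without the assertion that the spaces $X(n)$ are pairwise non-isomorphic. Indeed, apply that case to
\[
S'=\{(s+m,m):s\in S,\ m\in\omega^{(I)}\}\subsetneq\omega^{(I\sqcup I)}
\]
and keep the spaces indexed by the first copy of $I$. We have $(n,0)\in S'$ if and only if $n\in S$. If $X(m,0)\simeq X(n,0)$, then $X(m,n)\simeq X(n,n)$ is isomorphic to a Banach lattice. So $(m,n)\in S'$ and $m\ge n$ coordinatewise. By symmetry, $m=n$.

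Assume, then, that $J=\omega^{(I)}\setminus S$ is non-empty. For each $j\in J$, Proposition \ref{prop:modules} gives a group $G_j=\{\pm1\}^{r_j}$ and modules $(V^j_i)_{i\in I}$. Put
\[
P_j=(\mathbb S^{D_j})^{r_j},\qquad D_j=2\dim V^j(j).
\]

Given $n\in\omega^{(I)}$, write $V^j=V^j(n)$ and $d_j=\dim V^j$. In each of the next two subsections we associate with these modules a Banach lattice $E$ and a complemented subspace $X=X[n]$. All other data will be independent of $n$. Splitting the values of a function into components shows that $X[n+m]\simeq X[n]\oplus X[m]$. Thus, with $X_i=X[e_i]$, we have $X(n)\simeq X[n]$.

\subsection{The construction for $C(K)$-spaces.}\label{sub:CK}
Let $\kappa$ be as in Theorem \ref{th:CK} and $c$ as in Subsection \ref{sub:sets}. Since $|J|\le\kappa$, there are pairwise disjoint stationary sets $\Gamma_j\subseteq\kappa$, $j\in J$, consisting of ordinals of cofinality $\omega$. Let $\Gamma$ be their union. For $\gamma\in\Gamma$ fix a strictly increasing cofinal map $\ell_\gamma\colon\omega\to\gamma$. Let $(U^j_k)_{k\in\omega}$ list every member of $\mathcal U(P_j)$ infinitely often.

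Let $\Omega_j$ be the set of functions $a$, from a non-empty finite subset of $\Gamma_j$ into $P_j$, with the following property. If $m=|\dom a|\ge2$, then there is $k\ge m$ such that
\begin{enumerate}[label=(A\arabic*)]
\item $c\equiv k$ on $[\dom a]^2$;
\item $a$ takes its values in $U^j_k$;
\item\label{A3} $(\ell_\gamma(0),\dots,\ell_\gamma(m-1))$ is the same for all $\gamma\in\dom a$.
\end{enumerate}
We regard $\Omega=\{\emptyset\}\cup\bigcup_j\Omega_j$ as a subspace of $\prod_j\prod_{\gamma\in\Gamma_j}(P_j\sqcup\{*\})$, where the isolated point $*$ stands for ``undefined''.

The set $\Omega$ is closed under restrictions. If all finite restrictions of a partial function lie in $\Omega$, then $c$ is constant on the pairs from its domain, so the requirement $k\geq m$ makes the domain finite. For each finite $B$, the condition $a\res B\in\Omega$ is closed. Hence $\Omega$ is compact. View $P_j$ as a subset of Euclidean space and $*$ as the origin. Then $\Omega$ becomes a bounded, pointwise compact subset of $c_0(\kappa\times\omega)$, so it is an Eberlein compactum of weight at most $\kappa$.

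Each $\Omega_j$ is open in $\Omega$, and $\Omega_j\cup\{\emptyset\}$ is closed. The group $G_j$ acts on $\Omega_j$ by $(ga)(\gamma)=g\,a(\gamma)$. Give $V^j=\K^{d_j}$ the supremum norm and set
\[
E=\Big(\bigoplus_{j\in J}C_0(\Omega_j,V^j)\Big)_{c_0},\qquad
X=\{f\in E:f\res\Omega_j\text{ is equivariant for all }j\}.
\]
Then $E$ is a WCG space of density at most $\kappa$. It is the lattice of continuous scalar functions vanishing at infinity on $\bigsqcup_j\Omega_j\times\{1,\dots,d_j\}$. Averaging over $G_j$ in the $j$-th summand is a contractive projection onto $X$.

We regard $f\in E$ as a continuous function from $\Omega$ into $(\bigoplus_jV^j)_{c_0}$ with $f(\emptyset)=0$. By uniform continuity, for every $\eta>0$ and every sufficiently large finite set $B\subseteq\Gamma$,
\begin{equation}\label{eq:finite}
\norm{f(a)-f(a\res B)}\le\eta\qquad(a\in\Omega).
\end{equation}
In particular, for all sufficiently large $\delta<\kappa$ we have $f(a)=f(a\res\delta)$ for every $a\in\Omega$.

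\begin{lemma}\label{lem:posCK}
If $n\in S$, then $X\simeq C(L)$ for an Eberlein compactum $L$ of weight at most $\kappa$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:modules}, the coordinates of each $V^j$ can be divided into groups of four, each spanning a module isomorphic to some $\ell_\infty(G_j/H)$. The isomorphism is given by a $4\times4$ Hadamard matrix, so it has norm $4$ and its inverse has norm $1$. Taking the coordinate at the coset $H$ identifies the equivariant functions in $C_0(\Omega_j,\ell_\infty(G_j/H))$ isometrically with $C_0(\Omega_j/H)$. As the constants are uniform, $X\simeq C_0(L_0)$, where $L_0$ is a topological sum of spaces $\Omega_j/H$.

If $L_0$ is finite, take $L=L_0$. Otherwise, let $L$ be its one-point compactification. Then $C(L)\simeq X\oplus\K$ is WCG and has density at most $\kappa$, so $L$ is Eberlein and has weight at most $\kappa$. Being infinite, $L$ contains a non-trivial convergent sequence. Thus $C(L)$ contains a complemented copy of $c_0$ and is isomorphic to its hyperplanes.
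\end{proof}

\subsection{The separable construction.}\label{sub:sep}
Now let $I$, and hence $J$, be countable. Let $\mathcal T=J\times\omega^{<\omega}$. The successors of a node $\tau=(j,s)$ are the nodes $\tau^\frown k=(j,s^\frown k)$, $k\in\omega$. A \emph{path} is a sequence $b=(\tau_r)_{r\in\omega}$ with $\tau_{r+1}=\tau_r{}^\frown k_r$ for some $k_r\in\omega$.

Choose recursively, for $m\ge1$, first $\alpha_m\in(0,1/2)$ and then a positive integer $N_m$, so that
\begin{equation}\label{eq:param}
N_i^{\alpha_m}\le2\quad(i<m),\qquad N_m^{\alpha_m}\ge mK_m,
\end{equation}
where $K_m=\max(\{2\}\cup\{N_i^{\alpha_i}:i<m\})$. Put $1/p_m=1/2+\alpha_m$. Number the nodes of $\mathcal T$ by the positive integers, and write $N_\tau=N_m$ and $p_\tau=p_m$ if $\tau$ has number $m$.

For $\tau=(j,s)$ let $Q_\tau=\{1,\dots,N_\tau\}\times P_j$, with $G_j$ acting on the second factor. Let $(W_{\tau,k})_{k\in\omega}$ list the sets $\{h\}\times U$, where $1\le h\le N_\tau$ and $U\in\mathcal U(P_j)$. Give $V^j=\K^{d_j}$ the Euclidean norm. For a family $f=(f_\tau)_{\tau\in\mathcal T}$ with $f_\tau\in C(Q_\tau,V^j)$, define
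\begin{gather*}
A_\tau(f)=\Big(\sum_{h=1}^{N_\tau}\max_{t\in P_j}\norm{f_\tau(h,t)}^{p_\tau}\Big)^{1/p_\tau},\qquad
B_b(f)=\Big(\sum_{r\in\omega}\max_{u\in W_{\tau_r,k_r}}\norm{f_{\tau_r}(u)}^2\Big)^{1/2},\\
\norm f=\max\Big\{\sup_\tau A_\tau(f),\ \sup_bB_b(f)\Big\}.
\end{gather*}
The families of finite norm form a Banach lattice under the coordinatewise operations. Let $E$ be the closure of the finitely supported families, which is a separable Banach lattice. Let $X$ consist of those $f\in E$ for which every $f_\tau$ is equivariant. Each of the seminorms above involves a single $j$ and is invariant under $G_j$. So averaging is again a contractive projection of $E$ onto $X$.

\begin{lemma}\label{lem:possep}
If $n\in S$, then $X$ is isometric to a Banach lattice.
\end{lemma}

\begin{proof}
Isomorphic orthogonal or unitary representations are isometrically isomorphic. So each $V^j$ has an orthonormal basis permuted by $G_j$. The norm of $E$ is also a lattice norm for the coordinatewise operations in these bases, and for these operations $X$ is a closed sublattice.
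\end{proof}

\section{Proofs of Theorems \ref{th:CK} and \ref{th:sep}}\label{sec:proofs}

By Subsection \ref{sub:setup} and Lemmas \ref{lem:posCK} and \ref{lem:possep}, it remains to treat $n\notin S$. Throughout this section we put $j=n$ and $d=d_j$, and we suppose that $X=X[n]$ is isomorphic to a Banach lattice. We take $|\cdot|_*$, $\preceq$ and $C$ as in \eqref{eq:diff} and \eqref{eq:sq}. In both constructions we shall deduce that $V^j=V^j(j)$ is a permutation module, contrary to its choice.

\subsection{The case of $C(K)$-spaces.}
Let $X$ be the space of Subsection \ref{sub:CK}. For $\delta<\kappa$ put
\[
Y_\delta=\{f\in X:f(a)=0\text{ whenever }\dom a\subseteq\delta\}.
\]
These closed subspaces decrease as $\delta$ increases.

\begin{lemma}\label{lem:club}
There is a club $\mathcal C\subseteq\kappa$ such that, for $\delta\in\mathcal C$, the relations $z\preceq y\in Y_\delta$ imply $z\in Y_\delta$.
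\end{lemma}

\begin{proof}
Fix $j'\in J$ and $a\in\Omega_{j'}$. We claim that there is $\delta(a)<\kappa$ such that $z(a)=0$ whenever $z\preceq y\in Y_{\delta(a)}$. Suppose not. As $\kappa$ has uncountable cofinality, there is $\varepsilon>0$ such that for every $\delta$ we can find $z\preceq y\in Y_\delta$ with $\norm y\le1$ and $\norm{z(a)}>\varepsilon$. Choose $\delta_0<\delta_1<\cdots$ and such pairs $z_k\preceq y_k\in Y_{\delta_k}$, with $y_k(b)=y_k(b\res\delta_{k+1})$ for all $b\in\Omega$.

If $y_k(b)\ne0$, then the finite set $\dom b$ meets $[\delta_k,\delta_{k+1})$. So the bounded sequence $(|y_k|^2)$ tends to zero pointwise, and hence weakly in $E$. By Mazur's theorem, it has convex combinations $\sum_k\lambda_k|y_k|^2$ of arbitrarily small norm. But \eqref{eq:sq}, applied to $\sqrt{\lambda_k}z_k\preceq\sqrt{\lambda_k}y_k$, gives
\[
\frac{\varepsilon^2}{d_{j'}}\le\Big\lVert\sum_k\lambda_k|z_k|^2\Big\rVert\le C^2\Big\lVert\sum_k\lambda_k|y_k|^2\Big\rVert.
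\]
This contradiction proves the claim.

For a non-empty finite $B\subseteq\Gamma$, let $\delta(B)<\kappa$ be the supremum of $\delta(a)$ over a countable dense subset of the compact metrizable space $\{a\in\Omega:\dom a=B\}$. Let $\mathcal C$ be the club of those $\delta$ such that $\delta(B)\le\delta$ for all such $B\subseteq\delta$. If $\delta\in\mathcal C$ and $z\preceq y\in Y_\delta$, then $z$ vanishes on each of the corresponding dense sets. By continuity, $z\in Y_\delta$.
\end{proof}

For $\delta\in\Gamma_j$ and $t\in P_j$, let $f(\delta,t)$ denote the value of $f$ at the function with domain $\{\delta\}$ and value $t$.

\begin{lemma}\label{lem:pointwise}
There is $\delta\in\Gamma_j\cap\mathcal C$ such that $z(\delta,t)=0$ whenever $t\in P_j$, $z\preceq y\in Y_\delta$ and $y(\delta,t)=0$.
\end{lemma}

\begin{proof}
Suppose not. For each $\delta$ in the stationary set $A=\Gamma_j\cap\mathcal C$, choose $t_\delta\in P_j$ and $z_\delta\preceq y_\delta\in Y_\delta$ with $\norm{y_\delta}\le1$ and $y_\delta(\delta,t_\delta)=0\ne z_\delta(\delta,t_\delta)$. We shall shrink $A$ several times, keeping it stationary.

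First, we may assume that $\norm{z_\delta(\delta,t_\delta)}>2\varepsilon$ for a fixed $\varepsilon>0$. Choose $0<\eta\le\varepsilon$ with
\begin{equation}\label{eq:eta}
4C^2\eta^2<\varepsilon^2/d.
\end{equation}
For $\delta\in A$, take a finite set $B_\delta\subseteq\Gamma$ which contains $\delta$ and satisfies \eqref{eq:finite} for both $y_\delta$ and $z_\delta$. By the pressing down lemma and the $\kappa$-completeness of the club filter, we may assume that there are $U\in\mathcal U(P_j)$, a finite set $\rho$ and an integer $l\ge2$ such that, for all $\delta\in A$:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $t_\delta\in U$, and $\norm{y_\delta(\delta,t)}\le\eta$ for all $t\in U$;
\item\label{B2} $B_\delta\cap\delta=\rho$, and $c(\{\beta,\delta\})\le l$ for all $\beta\in\rho$;
\item\label{B3} $\ell_\beta(l)>\delta$ for all $\beta\in B_\delta$ with $\beta>\delta$;
\item\label{B4} $B_\gamma\subseteq\delta$ for all $\gamma\in A$ with $\gamma<\delta$.
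\end{enumerate}

Let $N>l$, and choose $k\ge N$ with $U^j_k=U$. Pressing down again, we find a stationary subset of $A$ on which $\ell_\delta\res N$ is constant. By \ref{T}, it contains a set $F$ of size $N$ with $c\equiv k$ on $[F]^2$. Then $a_0=(t_\gamma)_{\gamma\in F}$ belongs to $\Omega_j$. By \ref{B2} and \ref{B4}, $B_\gamma\cap F=\{\gamma\}$ for $\gamma\in F$. So $\norm{z_\gamma(a_0)}>2\varepsilon-\eta\geq\varepsilon$, and
\begin{equation}\label{eq:lower}
\norm{\sq(z_\gamma)_{\gamma\in F}}^2\ge\varepsilon^2N/d.
\end{equation}

We claim that, for each $a\in\Omega$, at most $l$ elements $\gamma\in F$ satisfy $\norm{y_\gamma(a\res B_\gamma)}>\eta$. Suppose that $\gamma_0<\dots<\gamma_l$ all do. Since $y_{\gamma_i}\in Y_{\gamma_i}$, the domain of $a$ meets each of the disjoint sets $B_{\gamma_i}\setminus\gamma_i$. So it has more than $l$ elements, and by \ref{A3} the ordinal $\ell_\beta(l)$ is the same for all $\beta\in\dom a$. This ordinal is less than $\gamma_1$, because $\dom a$ meets $B_{\gamma_0}\subseteq\gamma_1$. Now \ref{B3} gives
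\[
\dom a\cap(B_{\gamma_i}\setminus\gamma_i)=\{\gamma_i\}\qquad(i=1,2).
\]
Hence $c\equiv k$ on $[\dom a]^2$, and $a$ takes its values in $U$. As $k>l$, \ref{B2} shows that $\dom a$ misses $\rho$. Thus $a\res B_{\gamma_1}$ has domain $\{\gamma_1\}$ and its value lies in $U$. This contradicts \ref{B1} and proves the claim.

The claim and \eqref{eq:finite} yield $\norm{\sq(y_\gamma)_{\gamma\in F}}^2\le l+4\eta^2N$. Together with \eqref{eq:sq} and \eqref{eq:lower}, this gives
\[
\varepsilon^2N/d\le C^2(l+4\eta^2N).
\]
Since $l$ does not depend on $N$, this contradicts \eqref{eq:eta} for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:CK}]
Take $\delta$ from Lemma \ref{lem:pointwise}. By Lemma \ref{lem:club}, $Y_\delta$ is a closed ideal for $|\cdot|_*$, and so it is a Banach lattice. Define $R\colon Y_\delta\to C_{G_j}(P_j,V^j)$ by $Rf=f(\delta,\cdot)$. A bounded right inverse sends $\varphi$ to the function whose value at $a$ is $\varphi(a(\delta))$ if $\delta\in\dom a$, and $0$ otherwise. By \eqref{eq:diff} and Lemma \ref{lem:pointwise}, the left-hand side of \eqref{eq:local} vanishes whenever $(Ry)(t)=0$. Proposition \ref{prop:criterion} shows that $V^j(j)$ is a permutation module, which is the required contradiction.
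\end{proof}

\subsection{The separable case.}
Let $X$ be the space of Subsection \ref{sub:sep}. Since the modules now carry Euclidean norms, a square function $w=\sq(y^h)$ satisfies
\[
\norm{w_\tau(u)}^2=\sum_h\norm{y^h_\tau(u)}^2\qquad(\tau\in\mathcal T,\ u\in Q_\tau).
\]
The first lemma controls the interaction between different nodes, and the second controls the interaction within one node.

\begin{lemma}\label{lem:between}
Let $\varepsilon>0$, and let $\tau$ be a node with number $m>C/\varepsilon$. There is $h\le N_\tau$ such that $\max_t\norm{z_\tau(h,t)}\le\varepsilon\norm y$ whenever $z\preceq y$ and $y_\tau=0$.
\end{lemma}

\begin{proof}
Write $N=N_m$. If the statement fails, then for each $h\le N$ there are $z^h\preceq y^h$ with $\norm{y^h}=1$, $y^h_\tau=0$ and $\max_t\norm{z^h_\tau(h,t)}>\varepsilon$. Hence
\[
A_\tau(\sq(z^h))\ge\varepsilon N^{\alpha_m}\sqrt N.
\]

Let $w=\sq(y^h)$. Then $A_\tau(w)=0$, and $B_b(w)^2\le\sum_hB_b(y^h)^2\le N$ for every path $b$. Consider the node $\tau'$ with number $i\ne m$. Let $u^h\in\mathbb R^{N_i}$ have coordinates $u^h(k)=\max_t\norm{y^h_{\tau'}(k,t)}$, and put $u=\sq(u^h)$. Then $\norm{u^h}_2\le\norm{u^h}_{p_i}\le1$ and $A_{\tau'}(w)\le\norm u_{p_i}$. If $i<m$, H\"older's inequality gives
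\[
\norm u_{p_i}\le N_i^{\alpha_i}\norm u_2\le K_m\sqrt N.
\]
If $i>m$, then $p_i\le2$ and \eqref{eq:param} give
\[
\norm u_{p_i}\le\Big(\sum_h\norm{u^h}_{p_i}^{p_i}\Big)^{1/p_i}\le N^{\alpha_i}\sqrt N\le2\sqrt N.
\]
Thus $\norm w\le K_m\sqrt N$. By \eqref{eq:sq} and \eqref{eq:param}, $\varepsilon mK_m\le\varepsilon N^{\alpha_m}\le CK_m$. This contradicts $m>C/\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:within}
Let $\varepsilon>0$. There is a node $\tau\in\{j\}\times\omega^{<\omega}$, with number greater than $C/\varepsilon$, which has the following property. If $y\in X$ is supported on $\tau$, $u\in Q_\tau$, $y_\tau(u)=0$ and $z\preceq y$, then $\norm{z_\tau(u)}\le\varepsilon\norm y$.
\end{lemma}

\begin{proof}
Suppose not. Choose $\tau_0=(j,s)$ with $s$ so long that $\tau_0$ and all its extensions have numbers greater than $C/\varepsilon$. Given $\tau_r$, choose $u_r\in Q_{\tau_r}$ and $z^r\preceq y^r$, with $y^r$ supported on $\tau_r$, such that
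\[
\norm{y^r}=1,\qquad y^r_{\tau_r}(u_r)=0,\qquad\norm{z^r_{\tau_r}(u_r)}>\varepsilon.
\]
There is $k_r$ such that $u_r\in W_{\tau_r,k_r}$ and $\norm{y^r_{\tau_r}(\cdot)}\le2^{-r}$ on $W_{\tau_r,k_r}$. Put $\tau_{r+1}=\tau_r{}^\frown k_r$. The path $(\tau_r)$ shows that $\norm{\sq(z^r)_{r<N}}\ge\varepsilon\sqrt N$ for every $N$.

Let $w=\sq(y^r)_{r<N}$. The vectors $y^r$ are supported on distinct nodes, so $A_\tau(w)\le1$ for all $\tau$. Suppose that a path $b$ passes through $\tau_r$. If it continues to $\tau_{r+1}$, then $\tau_r$ contributes at most $4^{-r}$ to $B_b(w)^2$. Otherwise $\tau_r$ contributes at most $1$, and $b$ meets no $\tau_{r'}$ with $r'>r$. So $B_b(w)^2\le1+\sum_r4^{-r}<4$, and $\norm w\le2$. By \eqref{eq:sq}, $\varepsilon\sqrt N\le2C$ for all $N$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sep}]
Given $\varepsilon>0$, take $\tau$ from Lemma \ref{lem:within} and then $h$ from Lemma \ref{lem:between}. Define $R\colon X\to C_{G_j}(P_j,V^j)$ by $Rf=f_\tau(h,\cdot)$. Extension by zero is a right inverse, and both operators are contractive.

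Let $x,y\in X$ with $(Ry)(t)=0$. Write $y=y'+y''$, where $y'$ is supported on $\tau$ and $y''_\tau=0$. Both vectors lie in $X$ and have norm at most $\norm y$. We have
\[
|x+y|_*-|x|_*=\big(|x+y'|_*-|x|_*\big)+\big(|x+y'+y''|_*-|x+y'|_*\big).
\]
By \eqref{eq:diff}, Lemma \ref{lem:within} applies to the first bracket and Lemma \ref{lem:between} applies to the second. Therefore
\[
\norm{R(|x+y|_*-|x|_*)(t)}\le2\varepsilon\norm y.
\]
Passing to the equivalent lattice norm of $X$ changes these estimates by a factor independent of $\varepsilon$. So Proposition \ref{prop:criterion} applies, and $V^j(j)$ is a permutation module. This contradiction completes the proof.
\end{proof}

\end{document}
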